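\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,fullpage}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Cd}{\mathrm{C}}
\newcommand{\Ed}{\mathrm{E}}
\newcommand{\gb}{\bar{\gamma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\title{Optimal control of branching diffusion processes:\\ a short proof by Perron's method}
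\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Claisse's theorem on the finite horizon control of branching diffusion processes with a multiplicative cost. The theorem says that the value of a population is the product of the values of its particles, and that the value of one particle is the unique viscosity solution of a Hamilton-Jacobi-Bellman equation. We apply Perron's method to minima and maxima of finitely many smooth functions. By the It\^o--Tanaka formula, these functions bound the value of the whole population from above and from below, and the comparison principle closes the gap. The proof uses no regularity theory for fully nonlinear equations, no perturbation of the branching process, no enlargement of the probability space and no measurable selection theorem. The dynamic programming principle is obtained as a consequence.
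\end{abstract}

{\bf Keywords.} Stochastic control, branching diffusion process, Perron's method, Hamilton-Jacobi-Bellman equation, viscosity solution.

\vspace{2mm}

{\bf MSC 2020.} Primary 93E20, 60J60, 60J80; secondary 49L20, 49L25.

\section{Introduction}

A central result of stochastic control identifies the value function of a controlled diffusion with the viscosity solution of a Hamilton-Jacobi-Bellman (HJB) equation (see, \textit{e.g.}, \cite{FS}). A branching diffusion is a population of diffusing particles that die and reproduce. Its link with semilinear equations goes back to Skorohod~\cite{Sk} and to Ikeda, Nagasawa and Watanabe~\cite{INW}. When such a population is controlled, the controller may act on each particle in view of all the others. The particles are then dependent, and it is not clear that an equation on $\R^d$ still describes the problem.

The control of branching diffusions was first studied by \"Ust\"unel~\cite{Us} and Nisio~\cite{Ni}. Claisse~\cite{Cl} allowed the control to act on both motion and reproduction. For a multiplicative cost, he proved that the value function factorizes over the particles and that the factor is the unique viscosity solution of an HJB equation on $[0,T]\times\R^d$. His proof smooths the parameters, truncates the offspring law and adds Brownian noise on a larger probability space. It solves the perturbed equation by Krylov's theorem on classical solutions of fully nonlinear equations~\cite{Kr87}, runs a verification argument, and removes the perturbation by a coupling estimate for branching diffusions. Uniqueness comes from a comparison principle. Later work treats target and stopping problems~\cite{KO1,KO2} and interacting particles~\cite{Oc} by first proving a dynamic programming principle (DPP). In~\cite{Oc}, this rests on a pseudo-Markov property and on measurable selection.

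Here we prove Claisse's theorem without perturbing the problem and without a prior DPP. The observation is that verification does not require a smooth solution. It works for a minimum of finitely many smooth functions, each of which is a strict supersolution where it realizes the minimum. Every particle selects a function that realizes the minimum at its position, together with a suitable action, and its descendants keep both for a short while. Selecting again can only lower the product over the population. Maxima of strict subsolutions give lower bounds in a similar way. These two classes are also stable under the local modification used in Perron's method. Hence the infimum $u^+$ of the first class is a viscosity subsolution, the supremum $u^-$ of the second is a supersolution, and the value $\bar v$ of a population satisfies
\[
 \prod_i u^-(t,x^i)\le \bar v\le\prod_i u^+(t,x^i).
\]
The comparison principle gives $u^+\le u^-$, and all the assertions follow at once.

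Two ingredients of~\cite{Cl} remain, namely It\^o's formula for a product over the population and the comparison principle. We prove both. Beyond basic stochastic calculus, the only result we quote is the Crandall--Ishii lemma, which~\cite{Cl} uses as well. An optional appendix shows how to do without it.

Perron's method for viscosity solutions is due to Ishii~\cite{Is87}. The plan of enclosing a value function between two Perron envelopes and concluding by comparison is that of Bayraktar and S\^irbu~\cite{BS}. Their paper and its variant by S\^irbu~\cite{Si} are the closest to ours in method. They treat one diffusion, with classes defined by martingale inequalities. Our classes are defined by pointwise inequalities, so that the Perron step involves no probability and branching enters only in the verification. Bounds by smooth subsolutions appear in Fleming and Vermes~\cite{FV}, and minima of smooth functions serve as approximate supersolutions in Barles and Jakobsen~\cite{BJ}. Holding an action between sampling times is a classical device~\cite{KS}. For another way to verify viscosity solutions, by regularization, see \'Swi\k{e}ch~\cite{Sw}.

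Section~\ref{sec:form} describes the problem and states the theorem. Section~\ref{sec:prop} constructs the population and gives the product formula. Section~\ref{sec:verif} contains the verification argument, and Section~\ref{sec:proof} completes the proof. The DPP is deduced in Section~\ref{sec:dpp}.

\section{Formulation of the problem}\label{sec:form}

\subsection{Controlled branching diffusions}

We work in the setting of~\cite{Cl}. Actions belong to a Polish space $A$. The drift $b$, the diffusion coefficient $\sigma$, the death rate $\gamma$ and the offspring probabilities $(p_k)_{k\ge0}$ are Borel maps on $\R^d\times A$, with values in $\R^d$, $\R^{d\times m}$, $\R_+$ and $[0,1]$ respectively, and $\sum_kp_k=1$. Matrices carry the Euclidean norm.

\begin{assumption}\label{hyp:pop}
There are constants $K$, $\gb$ and $M$ such that:\\
{\rm (i)} $b$ and $\sigma$ are bounded, and $K$-Lipschitz in $x$ for each $a\in A$;\\
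{\rm (ii)} $\gamma\le\gb$;\\
{\rm (iii)} $\sum_k kp_k\le M$.
\end{assumption}

Particles are labelled by the set $\Ic$ of finite words on $\N$, and the children of $i$ are $i0,i1,\ldots$ A state is a measure $\mu=\sum_{i\in V}\delta_{(i,x^i)}$, where $x^i\in\R^d$ and $V\subset\Ic$ is a finite set in which no label is a strict ancestor of another. We write $\Ed$ for the set of states.

We fix a filtered probability space $(\Omega,(\Fc_s)_{s\ge0},\P)$ under the usual conditions. It carries $m$-dimensional $(\Fc_s)$-Brownian motions $B^i$ and $(\Fc_s)$-Poisson random measures $Q^i$ on $\R_+\times\R_+$ with Lebesgue intensity, $i\in\Ic$, all independent. A control is a family $\alpha=(\alpha^i)_{i\in\Ic}$ of predictable $A$-valued processes, and $\Ac$ is the set of controls.

Let $(I_k(x,a))_{k\ge0}$ be the partition of $[0,\gamma(x,a))$ into consecutive half-open intervals of lengths $\gamma(x,a)p_k(x,a)$. Given $t\ge0$, $\mu\in\Ed$ and $\alpha\in\Ac$, each particle $i\in V$ is born at time $t$ at $x^i$, and the population evolves by two rules.
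\begin{itemize}
\item From its birth on, particle $i$ moves according to
\begin{equation}\label{eq:sde}
 dX^i_s=b(X^i_s,\alpha^i_s)\,ds+\sigma(X^i_s,\alpha^i_s)\,dB^i_s .
\end{equation}
\item It dies at the first time $s$ after its birth at which $Q^i$ has an atom $(s,\zeta)$ with $\zeta<\gamma(X^i_s,\alpha^i_s)$. If $\zeta\in I_k(X^i_s,\alpha^i_s)$, it is replaced at time $s$ by $k$ children located at $X^i_s$.
\end{itemize}
We denote by $V_s$ the set of particles alive at time $s$, and omit the dependence on $(t,\mu,\alpha)$. The process $\sum_{i\in V_s}\delta_{(i,X^i_s)}$ is the one constructed in~\cite[Sec.~3.1]{Cl}, where it is also written as the solution of a measure-valued equation.

\begin{proposition}\label{prop:def}
Under Assumption~\ref{hyp:pop}, these rules define a unique adapted population, in which no two particles die at the same time. The number of particles born up to time $s$ has expectation at most $|V|e^{\gb M(s-t)}$. If two controls agree on $(t,\tau]$ for a stopping time $\tau$, then their populations agree on $[t,\tau]$.
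\end{proposition}

The proof is given in Section~\ref{sec:exist}.

\subsection{A finite horizon problem}

Fix $T>0$ and Borel maps $g:\R^d\to[0,1]$ and $c:\R^d\times A\to\R_+$, with $\sup_ac(0,a)<\infty$ (see Remark~\ref{rem:c}). For $t\in[0,T]$, $\mu\in\Ed$ and $\alpha\in\Ac$, put
\[
 \varGamma_s:=\exp\Big(-\int_t^s\sum_{i\in V_\theta}c(X^i_\theta,\alpha^i_\theta)\,d\theta\Big),
 \qquad
 \bar J(t,\mu,\alpha):=\E\Big[\varGamma_T\prod_{i\in V_T}g(X^i_T)\Big].
\]
An empty product equals one. The value functions are
\[
 \bar v(t,\mu):=\inf_{\alpha\in\Ac}\bar J(t,\mu,\alpha)
 \qquad\text{and}\qquad
 v(t,x):=\bar v(t,\delta_{(\emptyset,x)}).
\]

\subsection{Main result}

Let $S:=[0,T]\times\R^d$, with points $z=(t,x)$. Balls and neighbourhoods in $S$ are relative to $S$. Define
\begin{align*}
 \Lc^a\varphi&:=b(x,a)\cdot D_x\varphi+\tfrac12\tr\big(\sigma\sigma^*(x,a)D_x^2\varphi\big),\\
 F^a(x,r)&:=\gamma(x,a)\Big(\sum_{k\ge0}p_k(x,a)r^k-r\Big)-c(x,a)r,\qquad r\in[0,1].
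\end{align*}
We extend $F^a(x,\cdot)$ by $F^a(x,0)$ for $r<0$ and by $F^a(x,1)$ for $r>1$. For $\varphi\in\Cd^{1,2}(S)$, set
\[
 \Hc^a\varphi:=\partial_t\varphi+\Lc^a\varphi+F^a(x,\varphi),\qquad \Hc\varphi:=\inf_{a\in A}\Hc^a\varphi .
\]
An upper semicontinuous function $u:S\to[0,1]$ is a viscosity subsolution of $\Hc u=0$ if $\Hc\varphi(z)\ge0$ whenever $\varphi\in\Cd^{1,2}(S)$ and $u-\varphi$ has a local maximum equal to $0$ at $z\in[0,T)\times\R^d$. Supersolutions are lower semicontinuous and satisfy $\Hc\varphi(z)\le0$ at such local minima. A solution is both.

\begin{assumption}\label{hyp:main}
Each of $g$, $\gamma$, $c$ and $p_k$, $k\ge0$, is uniformly continuous in $x$, with a modulus that does not depend on $a$.
\end{assumption}

\begin{theorem}[{Claisse~\cite[Thm.~2.2]{Cl}}]\label{th:main}
Let Assumptions~\ref{hyp:pop} and~\ref{hyp:main} hold. For every $t\in[0,T]$ and $\mu=\sum_{i\in V}\delta_{(i,x^i)}\in\Ed$,
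\begin{equation}\label{eq:branching}
 \bar v(t,\mu)=\prod_{i\in V}v(t,x^i).
\end{equation}
Moreover, $v$ is the only viscosity solution $u:S\to[0,1]$ of
\begin{equation}\label{eq:hjb}
 \partial_tu+\inf_{a\in A}\big\{\Lc^au+F^a(x,u)\big\}=0\quad\text{on }[0,T)\times\R^d
\end{equation}
such that $u(T,\cdot)=g$.
\end{theorem}

Both assumptions are in force from now on. We use three properties of $F$:
\begin{gather}
 F^a(x,0)\ge0\ge F^a(x,1),\label{eq:F1}\\
 F^a(x,r)-F^a(x,r')\le\gb M(r-r')\quad\text{for }r\ge r',\label{eq:F2}\\
 (F^a)_{a\in A}\text{ is uniformly bounded and equicontinuous on }C\times\R,\label{eq:F3}
\end{gather}
the last one for every compact $C\subset\R^d$. The first is immediate. The others follow from the bounds $|r^k-r'^k|\le k|r-r'|$ on $[0,1]$ and $\sum_{k>n}p_k\le M/n$, and from the local boundedness of $\sup_ac(\cdot,a)$. By~\eqref{eq:F3}, $\Hc^a(\varphi+\eta)(z)$ and $\Hc(\varphi+\eta)(z)$ are continuous in $(z,\eta)\in S\times\R$ for every $\varphi\in\Cd^{1,2}(S)$.

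\begin{remark}\label{rem:c}
The condition $\sup_ac(0,a)<\infty$ is implicit in~\cite{Cl}, whose proof treats $c$ as bounded. We allow $c$ to be unbounded in $x$. Suppose instead that $c(0,a_n)\to\infty$. Uniform continuity gives $c(x,a_n)\ge c(0,a_n)-C(1+|x|)$. An initial particle lives at least until the first atom of its Poisson measure in $(t,\infty)\times[0,\gb]$. Hence, if $t<T$ and $\mu\neq0$, then $\varGamma_T\to0$ in probability under the constant controls $a_n$, and $\bar v(t,\mu)=0$. In this case~\eqref{eq:branching} is trivial, while~\eqref{eq:hjb} can be false: for $\gamma\equiv p_0\equiv1$, its left-hand side at $v$ equals $1$.
\end{remark}

\section{Some properties of controlled branching diffusions}\label{sec:prop}

\subsection{Existence and uniqueness}\label{sec:exist}

\begin{proof}[Proof of Proposition~\ref{prop:def}]
We proceed generation by generation, $V$ being generation $0$. Once the birth time and place of $i$ are known, the Lipschitz equation~\eqref{eq:sde} has a unique solution. Since $Q^i$ has locally finitely many atoms in $\R_+\times[0,\gb]$, this solution determines the death time of $i$, which is a stopping time, and its offspring. The last assertion follows by the same induction from pathwise uniqueness. Deaths occur at distinct times because the $Q^i$ are independent.

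Let $n_l(s)$ be the expected number of particles of generation $l$ born up to time $s$. Compensating the $Q^i$ gives $n_{l+1}(s)\le\gb M\int_t^sn_l(\theta)\,d\theta$. Thus $n_l(s)\le|V|(\gb M(s-t))^l/l!$, and we sum over $l$.
\end{proof}

\subsection{Semimartingale decomposition}

The next result is a variant of~\cite[Cor.~3.3]{Cl} in which different particles may carry different functions. Fix $(t,\mu,\alpha)$, and let $\Tc_{t,T}$ be the set of stopping times with values in $[t,T]$.

\begin{proposition}\label{prop:product}
Let $\tau\le\tau'$ belong to $\Tc_{t,T}$. Suppose that each particle $i$ carries, during the part of its life that lies in $[\tau,\tau']$, a continuous semimartingale $Y^i$ with values in $[0,1]$ such that
\[
 dY^i_s=dR^i_s+\xi^i_s\,dB^i_s,
\]
where $R^i$ has finite variation. Suppose also that a particle born in $(\tau,\tau']$ starts with the last value of its mother. Put $\Pi_s:=\varGamma_s\prod_{i\in V_s}Y^i_s$. If all the measures
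\begin{equation}\label{eq:drift}
 dD^i_s:=dR^i_s+F^{\alpha^i_s}(X^i_s,Y^i_s)\,ds
\end{equation}
are nonnegative, then $\E[\Pi_{\tau'}]\ge\E[\Pi_\tau]$. If they are all nonpositive, then $\E[\Pi_{\tau'}]\le\E[\Pi_\tau]$.
\end{proposition}

\begin{proof}
Write $\Pi^i_s:=\varGamma_s\prod_{j\in V_s\setminus\{i\}}Y^j_s$. There are finitely many deaths in $[t,T]$. Between two of them, It\^o's product rule gives
\[
 d\Pi_s=\sum_{i\in V_s}\Pi^i_s\big(dY^i_s-c(X^i_s,\alpha^i_s)Y^i_s\,ds\big),
\]
with no cross variation since the $B^i$ are independent. When $i$ is replaced by $k$ children, $\Pi$ jumps by $\Pi^i_{s-}((Y^i_s)^k-Y^i_s)$. These jumps are bounded by $1$ and their number is integrable. As $I_k$ has length $\gamma p_k$, their sum has compensator
\[
 \sum_{i\in V_s}\Pi^i_s\,\gamma(X^i_s,\alpha^i_s)\Big(\sum_{k\ge0}p_k(X^i_s,\alpha^i_s)(Y^i_s)^k-Y^i_s\Big)ds .
\]
Therefore $\Pi_s-\int_\tau^s\sum_{i\in V_\theta}\Pi^i_\theta\,dD^i_\theta$ is a local martingale on $[\tau,\tau']$. Since $\Pi^i\ge0$, the integral has the sign of the $dD^i$. Since $0\le\Pi\le1$, we conclude by localization and dominated convergence.
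\end{proof}

We shall check the sign of~\eqref{eq:drift} with Tanaka's formula~\cite[Thm.~VI.1.2]{RY}. For continuous semimartingales $Y$ and $Y'$, it provides a continuous nondecreasing process $\ell$ such that
\begin{equation}\label{eq:tanaka}
\begin{aligned}
 d(Y\vee Y')&=\one_{Y\ge Y'}\,dY+\one_{Y<Y'}\,dY'+d\ell,\\
 d(Y\wedge Y')&=\one_{Y<Y'}\,dY+\one_{Y\ge Y'}\,dY'-d\ell .
\end{aligned}
\end{equation}

\section{Dynamic programming: the piecewise smooth case}\label{sec:verif}

In this section we introduce the two classes of functions and show that they bound the value of any population.

\subsection{Upper and lower functions}

Let $\Uc^+$ be the class of functions $\psi=\min(\varphi_0,\ldots,\varphi_N)$, with $N\ge0$, $\varphi_0\equiv1$ and $\varphi_j\in\Cd^{1,2}(S)$, such that $\psi(T,\cdot)\ge g$ and, for every $j\ge1$,
\[
 \{\varphi_j\le1\}\text{ is compact},\qquad \Hc\varphi_j<0\ \text{ on }\{\varphi_j=\psi\}.
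\]
Let $\Uc^-$ be the class of functions $\psi=\max(\varphi_0,\ldots,\varphi_N)$, with $N\ge0$, $\varphi_0\equiv0$ and $\varphi_j\in\Cd^{1,2}(S)$, such that $\psi(T,\cdot)\le g$ and, for every $j\ge1$,
\[
 \{\varphi_j\ge0\}\text{ is compact},\qquad \Hc\varphi_j>0\ \text{ on }\{\varphi_j=\psi\}.
\]
Note that $1\in\Uc^+$ and $0\in\Uc^-$. We call $\{\varphi_j=\psi\}$ the contact set of $\varphi_j$.

\begin{lemma}\label{lem:class}
The class $\Uc^+$ is stable under finite minima and $\Uc^-$ under finite maxima. All their elements take values in $[0,1]$.
\end{lemma}

\begin{proof}
Contact sets can only shrink when further functions are added to the list, which gives stability. Suppose that $\psi\in\Uc^+$ takes a negative value. As $\psi=1$ outside a compact set, it attains its minimum at some $z=(t,x)$, and $t<T$ because $g\ge0$. A function $\varphi_j$ in contact at $z$ has $j\ge1$ and is also minimal at $z$. Hence $\Hc\varphi_j(z)\ge\inf_aF^a(x,0)\ge0$ by~\eqref{eq:F1}, a contradiction. In the same way, a maximum of $\psi\in\Uc^-$ larger than $1$ would give $\Hc\varphi_j(z)\le\inf_aF^a(x,1)\le0$.
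\end{proof}

\subsection{Verification}

For a Borel function $u:S\to[0,1]$, write $\Pi^u_s:=\varGamma_s\prod_{i\in V_s}u(s,X^i_s)$.

\begin{proposition}\label{prop:verif}
Let $t\in[0,T]$ and $\mu=\sum_{i\in V}\delta_{(i,x^i)}\in\Ed$.\\
{\rm (i)} If $\psi\in\Uc^-$, then $\prod_{i\in V}\psi(t,x^i)\le\E[\Pi^\psi_\tau]$ for all $\alpha\in\Ac$ and $\tau\in\Tc_{t,T}$.\\
{\rm (ii)} If $\psi\in\Uc^+$, there is $\alpha\in\Ac$ such that $\prod_{i\in V}\psi(t,x^i)\ge\E[\Pi^\psi_\tau]$ for all $\tau\in\Tc_{t,T}$.
\end{proposition}

\begin{proof}
For (i), take $Y^i_s:=\psi(s,X^i_s)$, and let $j(s)$ be the least index in contact at $(s,X^i_s)$. It\^o's formula and repeated use of~\eqref{eq:tanaka} give
\[
 dD^i_s\ge\Hc^{\alpha^i_s}\varphi_{j(s)}(s,X^i_s)\,ds\ge0 .
\]
The last inequality comes from the definition of $\Uc^-$ if $j(s)\ge1$, and from~\eqref{eq:F1} if $j(s)=0$. Proposition~\ref{prop:product} on $[t,\tau]$ yields (i). We prove (ii) in three steps.

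\smallskip
\noindent\textsl{First step: a finite feedback.} For $j\ge1$, the contact set of $\varphi_j$ is compact, so finitely many of the open sets $\{\Hc^a\varphi_j<0\}$, $a\in A$, cover it. By Lebesgue's number lemma, there is $\delta>0$ such that, for each $j\geq 1$ and each point $z$ of the contact set of $\varphi_j$, one of these sets contains the closed ball $\bar B(z,\delta)$. Let $(j(z),a(z))$ be the first such pair in a fixed finite list. If $z$ lies in none of these contact sets, let $(j(z),a(z)):=(0,a_0)$ for a fixed $a_0\in A$. Since $\Hc^{a_0}\varphi_0\le0$ by~\eqref{eq:F1}, we obtain Borel maps with finitely many values such that, for all $z\in S$,
\begin{equation}\label{eq:select}
 \varphi_{j(z)}(z)=\psi(z),\qquad \Hc^{a(z)}\varphi_{j(z)}\le0\ \text{ on }\bar B(z,\delta).
\end{equation}

\noindent\textsl{Second step: the control.} Set $\tau_0:=t$. Suppose that the stopping time $\tau_n$ and the control on $(t,\tau_n]$ have been defined. For each label $i$ that equals or descends from some $i'\in V_{\tau_n}$, put $z^i_n:=(\tau_n,X^{i'}_{\tau_n})$. Let these labels use the action $a(z^i_n)$, and all others the action $a_0$, after $\tau_n$ and up to the stopping time
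\[
 \tau_{n+1}:=T\wedge\inf\big\{s\ge\tau_n:\ |(s,X^i_s)-z^i_n|\ge\delta\text{ for some }i\in V_s\big\}.
\]
On $[0,t]$ and after $\sup_n\tau_n$, use $a_0$. Each $\alpha^i$ is constant and $\Fc_{\tau_n}$-measurable on $(\tau_n,\tau_{n+1}]$, so $\alpha\in\Ac$. By Proposition~\ref{prop:def}, the population controlled by $\alpha$ agrees up to each $\tau_n$ with the one used in this construction.

That population has finitely many lines of descent on $[t,T]$, and each of them traces a uniformly continuous path in $S$. Whenever $\tau_{n+1}<T$, one of these paths moves by $\delta$ between $\tau_n$ and $\tau_{n+1}$. Hence, almost surely, $\tau_n=T$ for all large $n$.

\smallskip
\noindent\textsl{Third step: the inequality.} On $[\tau_n,\tau_{n+1}]$, let particle $i$ carry
\[
 Y^i_s:=\varphi(s,X^i_s)\wedge1,\qquad\text{where }\varphi:=\varphi_{j(z^i_n)} .
\]
Children inherit this value. Moreover $Y^i_s\ge\psi(s,X^i_s)\ge0$, and $Y^i_{\tau_n}=\psi(\tau_n,X^i_{\tau_n})$ for $i\in V_{\tau_n}$. The point $(s,X^i_s)$ stays in $\bar B(z^i_n,\delta)$. With $a:=a(z^i_n)$, it follows from~\eqref{eq:tanaka}, \eqref{eq:select} and~\eqref{eq:F1} that
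\[
 dD^i_s\le\big(\one_{Y^i_s<1}\,\Hc^a\varphi(s,X^i_s)+\one_{Y^i_s=1}\,F^a(X^i_s,1)\big)\,ds\le0 .
\]
Given $\tau\in\Tc_{t,T}$, apply Proposition~\ref{prop:product} between $\tau_n$ and $\tau':=\tau_n\vee(\tau\wedge\tau_{n+1})$. Since $\Pi^\psi\le\Pi$ with equality at $\tau_n$, we get
\[
 \E\big[\Pi^\psi_{\tau\wedge\tau_{n+1}}-\Pi^\psi_{\tau\wedge\tau_n}\big]=\E\big[\Pi^\psi_{\tau'}-\Pi^\psi_{\tau_n}\big]\le0 .
\]
Summation over $n$ and dominated convergence give $\E[\Pi^\psi_\tau]\le\Pi^\psi_t$, which is (ii).
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

The rest of the argument is deterministic. We first prove the comparison principle, and then apply it to the envelopes of the two classes.

\subsection{Comparison principle}

The following statement corresponds to~\cite[Prop.~5.1]{Cl}. The proof is the usual doubling of variables~\cite{CIL}.

\begin{proposition}\label{prop:comparison}
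Let $u$ be a subsolution and $w$ a supersolution of~\eqref{eq:hjb}, both with values in $[0,1]$. If $u(T,\cdot)\le w(T,\cdot)$, then $u\le w$ on $S$.
\end{proposition}

\begin{proof}
As $b$ and $\sigma$ are bounded, there is $C_0$ such that $\Lc^a(1+|x|^2)\le C_0(1+|x|^2)$ for all $a$. Let $\lambda:=C_0+\gb M+1$, and suppose that $u>w$ somewhere. Then $e^{\lambda t}(u-w)/(1+|x|^2)$ attains a positive maximum $\theta$ on $S$. With $\chi(t,x):=\theta e^{-\lambda t}(1+|x|^2)$, we have
\[
 \max_S\,(u-\chi-w)=0,\qquad(\partial_t+\Lc^a)\chi\le-(\gb M+1)\chi .
\]
Let $(z_n,z_n')$ maximize $u(z)-\chi(z)-w(z')-\frac n2|z-z'|^2$ on $S\times S$. This maximum is nonnegative, so $\chi(z_n)+\frac n2|z_n-z_n'|^2\le1$. Along a subsequence, $z_n$ and $z_n'$ therefore converge to the same point $\hat z$. By semicontinuity,
\[
 \tfrac n2|z_n-z_n'|^2\le u(z_n)-\chi(z_n)-w(z_n')\le u(\hat z)-\chi(\hat z)-w(\hat z)+o(1)\le o(1).
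\]
Thus $n|z_n-z_n'|^2\to0$ and
\[
 u(z_n)-w(z_n')\longrightarrow\chi(\hat z)=u(\hat z)-w(\hat z)>0 .
\]
In particular $\hat z$ does not lie on $\{t=T\}$. For large $n$, Lemma~\ref{lem:two} below applies and $u(z_n)>w(z_n')$. Together with~\eqref{eq:F2} and~\eqref{eq:F3}, the lemma gives
\[
 0\le-(\gb M+1)\chi(z_n)+\gb M\big(u(z_n)-w(z_n')\big)+o(1).
\]
The right-hand side tends to $-\chi(\hat z)<0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:two}
Let $u$ and $w$ be as above, let $\chi\ge0$ be smooth on $S$, and let $n\geq 1$. Suppose that $u(z)-\chi(z)-w(z')-\frac n2|z-z'|^2$ attains its maximum on $S\times S$ at $\bar z=(\bar t,\bar x)$ and $\bar z'=(\bar t',\bar x')$, with $\bar t,\bar t'<T$. Then, with $C_1:=K+2K^2$,
\[
 \sup_{a\in A}\big\{(\partial_t+\Lc^a)\chi(\bar z)+F^a(\bar x,u(\bar z))-F^a(\bar x',w(\bar z'))\big\}+C_1n|\bar x-\bar x'|^2\ge0 .
\]
\end{lemma}

\begin{proof}
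We use the Crandall--Ishii lemma~\cite[Thm.~3.2]{CIL} in the following form. Let $u_1$ and $-u_2$ be upper semicontinuous on a locally compact subset $O$ of a Euclidean space, and let $u_1(z)-u_2(z')-\frac n2|z-z'|^2$ be maximal at $(\bar z,\bar z')$. Put $p:=n(\bar z-\bar z')$. Then there are symmetric matrices $P$ and $P'$ such that $(p,P)$ lies in the closed superjet $\bar J^{2,+}_Ou_1(\bar z)$, $(p,P')$ lies in the closed subjet $\bar J^{2,-}_Ou_2(\bar z')$, and
\[
 P\xi\cdot\xi-P'\eta\cdot\eta\le3n|\xi-\eta|^2\quad\text{for all }\xi,\eta .
\]
Take $O=[0,T)\times\R^d$, $u_1=u-\chi$ and $u_2=w$. Let $\sigma_l$ be the columns of $\sigma$, and put $\xi^a_l:=(0,\sigma_l(\bar x,a))$ and $\eta^a_l:=(0,\sigma_l(\bar x',a))$. By~\eqref{eq:F3}, the viscosity inequalities extend to closed jets:
\begin{align*}
 \inf_a\Big\{(\partial_t+\Lc^a)\chi(\bar z)+p\cdot(1,b(\bar x,a))+\tfrac12\sum_lP\xi^a_l\cdot\xi^a_l+F^a(\bar x,u(\bar z))\Big\}&\ge0,\\
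 \inf_a\Big\{p\cdot(1,b(\bar x',a))+\tfrac12\sum_lP'\eta^a_l\cdot\eta^a_l+F^a(\bar x',w(\bar z'))\Big\}&\le0 .
\end{align*}
Subtract the second inequality from the first. The first order terms contribute at most $Kn|\bar x-\bar x'|^2$, and the second order terms at most $\frac32K^2n|\bar x-\bar x'|^2$.
\end{proof}

\subsection{Perron's method}

Define $u^+:=\inf_{\psi\in\Uc^+}\psi$ and $u^-:=\sup_{\psi\in\Uc^-}\psi$. Both take values in $[0,1]$. The first is upper semicontinuous and the second is lower semicontinuous.

\begin{proposition}\label{prop:perron}
The function $u^+$ is a subsolution of~\eqref{eq:hjb}, the function $u^-$ is a supersolution, and $u^+(T,\cdot)=u^-(T,\cdot)=g$.
\end{proposition}

\begin{proof}
\textsl{First step: the terminal value.} Clearly $u^+(T,\cdot)\ge g$. Fix $x_0\in\R^d$ and $\eps>0$. Since $g$ is continuous and bounded, we can choose $\lambda\ge1$ so that
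\[
 \varphi(t,x):=g(x_0)+\eps+\lambda|x-x_0|^2+C(T-t)
\]
satisfies $\varphi(T,\cdot)\ge g$. For $C\ge0$, the set $\{\varphi\le1\}$ is contained in $[0,T]\times\bar B(x_0,1)$. There, $\Lc^a\varphi+F^a(x,\varphi)$ is bounded uniformly in $a$ and $C$, so $\Hc\varphi<0$ when $C$ is large. Then $1\wedge\varphi\in\Uc^+$, and $u^+(T,x_0)\le g(x_0)+\eps$.

\smallskip
\noindent\textsl{Second step: the subsolution property.} Suppose that $u^+-\varphi$ has a local maximum equal to $0$ at $z_0\in[0,T)\times\R^d$, and that $\Hc\varphi(z_0)<0$. Take a smooth cutoff $\kappa:S\to[0,1]$, equal to $1$ near $z_0$ and with compact support in a neighbourhood where $u^+\le\varphi$. Replace $\varphi$ by $\kappa(\varphi+|z-z_0|^4)+2(1-\kappa)$. This changes neither $\varphi(z_0)$ nor $\Hc\varphi(z_0)$. Now $\varphi>u^+$ on $S\setminus\{z_0\}$, and $\varphi=2$ outside the support of $\kappa$.

By continuity, there is an open ball $B$ around $z_0$, disjoint from $\{t=T\}$, on which $\Hc(\varphi-\eta)<0$ for all small $\eta>0$. Each point of the compact set $\mathrm{supp}\,\kappa\setminus B$ has a neighbourhood on which some element of $\Uc^+$ is strictly smaller than $\varphi$. The minimum of finitely many of them is a function $\psi\in\Uc^+$ such that $\psi<\varphi$ on that compact set. For small $\eta\in(0,1)$, we thus have $\psi<\varphi-\eta$ on $S\setminus B$.

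It follows that $\psi\wedge(\varphi-\eta)\in\Uc^+$. Indeed, the terminal value is that of $\psi$, the old contact sets can only shrink, the new one lies in $B$, and $\{\varphi-\eta\le1\}$ is compact. But this function is at most $u^+(z_0)-\eta$ at $z_0$, which contradicts the definition of $u^+$.

\smallskip
\noindent\textsl{Third step: the function $u^-$.} The two steps above use only local boundedness and continuity of the operator, and not its form as an infimum. They apply to $u^-$ with all inequalities reversed. In the first step, use
\[
 0\vee\big(g(x_0)-\eps-\lambda|x-x_0|^2-C(T-t)\big).
\]
In the second, replace $\varphi$ by $\kappa(\varphi-|z-z_0|^4)-(1-\kappa)$ and use $\psi\vee(\varphi+\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\psi^\pm\in\Uc^\pm$. Since $\psi^-(T,\cdot)\le g\le\psi^+(T,\cdot)$, Proposition~\ref{prop:verif} with $\tau=T$ gives
\[
 \prod_{i\in V}\psi^-(t,x^i)\le\bar v(t,\mu)\le\prod_{i\in V}\psi^+(t,x^i).
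\]
By Lemma~\ref{lem:class}, a single $\psi^\pm$ approximates $u^\pm$ at all the finitely many points $(t,x^i)$. Hence
\begin{equation}\label{eq:sandwich}
 \prod_{i\in V}u^-(t,x^i)\le\bar v(t,\mu)\le\prod_{i\in V}u^+(t,x^i),
\end{equation}
and in particular $u^-\le v\le u^+$. On the other hand, $u^+\le u^-$ by Propositions~\ref{prop:perron} and~\ref{prop:comparison}. So $v=u^+=u^-$ is a continuous viscosity solution of~\eqref{eq:hjb} with terminal value $g$, and~\eqref{eq:sandwich} becomes~\eqref{eq:branching}. Uniqueness follows from Proposition~\ref{prop:comparison}.
\end{proof}

\section{Dynamic programming principle}\label{sec:dpp}

The DPP of~\cite[Thm.~6.1]{Cl} is stated on an enlarged probability space. The argument above gives it on the original one.

\begin{theorem}
Let $t\in[0,T]$ and $\mu=\sum_{i\in V}\delta_{(i,x^i)}\in\Ed$.\\
{\rm (i)} We have $\prod_{i\in V}v(t,x^i)\le\E[\Pi^v_\tau]$ for all $\alpha\in\Ac$ and $\tau\in\Tc_{t,T}$.\\
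{\rm (ii)} For each $\eps>0$, there is $\alpha\in\Ac$ such that $\prod_{i\in V}v(t,x^i)+\eps\ge\E[\Pi^v_\tau]$ for all $\tau\in\Tc_{t,T}$.
\end{theorem}

\begin{proof}
Choose $\psi^\pm\in\Uc^\pm$ such that $\prod_{i\in V}\psi^\pm(t,x^i)$ is within $\eps$ of $\prod_{i\in V}v(t,x^i)$. As $\psi^-\le v\le\psi^+$, we have $\Pi^{\psi^-}_\tau\le\Pi^v_\tau\le\Pi^{\psi^+}_\tau$. Apply Proposition~\ref{prop:verif}, and let $\eps\to0$ for (i).
\end{proof}

\appendix
\section{A direct proof of Lemma~\ref{lem:two}}

The proof of Theorem~\ref{th:main} is complete without this appendix. We show here that the Crandall--Ishii lemma can be replaced by an elementary argument, because a subsolution of~\eqref{eq:hjb} satisfies one inequality for each action. The argument combines sup-convolution and mollification, as in~\cite{Is95}, with Krylov's idea of shaking the coefficients~\cite{Kr00}. Denote by $\Dc^{y,a}$ the operator $\partial_t+\Lc^a$ with its coefficients frozen at $y\in\R^d$.

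\begin{proof}[Second proof of Lemma~\ref{lem:two}]
\textsl{First step.} Add $|z-\bar z|^4$ to $\chi$, which does not affect the conclusion, and define on $\R^{1+d}$
\[
 U(z'):=\max_{z\in S}\big\{u(z)-\chi(z)-\tfrac n2|z-z'|^2\big\}.
\]
This function is continuous, since $U+\frac n2|\cdot|^2$ is convex and finite. For $z'=\bar z'$, the only maximizer is $\bar z$. By upper semicontinuity, any maximizers satisfy $z\to\bar z$ and $u(z)\to u(\bar z)$ as $z'\to\bar z'$. Fix $\eps>0$ and put
\[
 k^a:=(\partial_t+\Lc^a)\chi(\bar z)+F^a(\bar x,u(\bar z))+C_1n|\bar x-\bar x'|^2+\eps .
\]
We claim that there is an open ball $O\subset\R^{1+d}$ around $\bar z'$ with the following property. If $\Phi$ is smooth and $U-\Phi$ has a local maximum at $z'=(t',x')\in O$, then
\begin{equation}\label{eq:frozen}
 \Dc^{y,a}\Phi(z')+k^a\ge0\qquad\text{for all }a\in A\text{ and }(s,y)\in O .
\end{equation}

Let $z=(t,x)$ be a maximizer for $z'$, so that $t<T$ if $O$ is small. The function
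\[
 (\zeta,\zeta')\mapsto u(\zeta)-\chi(\zeta)-\tfrac n2|\zeta-\zeta'|^2-\Phi(\zeta')
\]
has a local maximum at $(z,z')$. Varying $\zeta'$, we find $p:=D\Phi(z')=n(z-z')$ and $P:=D^2\Phi(z')\ge-nI$, with derivatives taken in all $1+d$ variables. Hence $\eta\mapsto P\eta\cdot\eta+2n|\xi-\eta|^2$ is minimal at $\Lambda\xi$, where $\Lambda:=2n(P+2nI)^{-1}$. Set
\[
 \varphi(\zeta):=\Phi(\zeta')+\tfrac n2|\zeta-\zeta'|^2\qquad\text{with }\zeta'=z'+\Lambda(\zeta-z).
\]
Then $u-\chi-\varphi$ has a local maximum at $z$, $D\varphi(z)=p$, and for all $\xi$ and $\eta$,
\[
 D^2\varphi(z)\xi\cdot\xi=P\Lambda\xi\cdot\Lambda\xi+n|\xi-\Lambda\xi|^2\le P\eta\cdot\eta+2n|\xi-\eta|^2 .
\]
Take $\xi=(0,\sigma_l(x,a))$ and $\eta=(0,\sigma_l(y,a))$, and sum over $l$. The subsolution inequality at $z$ becomes
\[
 0\le(\partial_t+\Lc^a)\chi(z)+F^a(x,u(z))+\Dc^{y,a}\Phi(z')+Kn|x-x'||x-y|+K^2n|x-y|^2 .
\]
By~\eqref{eq:F3}, this gives~\eqref{eq:frozen} when $O$ is small enough.

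\smallskip
\noindent\textsl{Second step.} Let $U_\delta$ be a mollification of $U$ at scale $\delta$. Apply Lemma~\ref{lem:moll} below to~\eqref{eq:frozen}, freezing the coefficients at the point of evaluation. For small $\delta$, we obtain $(\partial_t+\Lc^a)U_\delta+k^a\ge0$ for all $a$, on a fixed neighbourhood of $\bar z'$.

The function $U-w-|\cdot-\bar z'|^4$ has a strict maximum on $S$ at $\bar z'$, and $U_\delta\to U$ locally uniformly. Hence $U_\delta-w-|\cdot-\bar z'|^4$ has local maxima at points $z_\delta=(t_\delta,x_\delta)\to\bar z'$ with $w(z_\delta)\to w(\bar z')$. The supersolution inequality at $z_\delta$ gives $\inf_a\{-k^a+F^a(x_\delta,w(z_\delta))\}\le o(1)$. Let $\delta\to0$, and then $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem:moll}
Let $\Dc=\partial_t+\beta\cdot D_x+\frac12\tr(\Sigma\Sigma^*D_x^2)$ have constant coefficients. Let $k\in\R$, let $O\subset\R^{1+d}$ be open, and let $U$ be continuous on $\R^{1+d}$. Suppose that $\Dc\Phi(z)+k\ge0$ whenever $\Phi$ is smooth and $U-\Phi$ has a local maximum at $z\in O$. If $\rho$ is a smooth probability density with compact support and $z_0-\mathrm{supp}\,\rho\subset O$, then $\Dc(\rho*U)(z_0)+k\ge0$.
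\end{lemma}

\begin{proof}
Replacing $U$ by $U+kt$, we may take $k=0$. After multiplying $U$ by a cutoff and shrinking $O$, we may assume that $U$ has compact support. Choose $r>0$ such that $[t,t+r]\times\bar B(y,r)\subset O$ for all $(t,y)\in z_0-\mathrm{supp}\,\rho$, and fix such a point $(t,y)$. Let $\xi_s:=\beta s+\Sigma W_s$ for a Brownian motion $W$, and let $0<h\le r$ satisfy $|\beta|h\le r/2$.

Given $\eps>0$, take $G\in\Cd^\infty_b(\R^d)$ with $0\le G-U(t+h,\cdot)\le\eps$. With $C:=2(2/r)^4\sup|U|$, define for $t<s\le t+h$
\[
 \Phi(s,x):=\E\big[G(x+\xi_{t+h-s})+C|x-y+\xi_{t+h-s}|^4\big]+\frac{\eps}{s-t}.
\]
Then $\Dc\Phi<0$, so $U-\Phi$ has no local maximum in the interior of $(t,t+h]\times\bar B(y,r)$. We have $U\le\Phi$ for $s=t+h$ and for $s$ close to $t$. By Jensen's inequality, we also have $U\le\Phi$ for $|x-y|=r$. Hence $U\le\Phi$ on the whole cylinder. Letting $\eps\to0$ and then $s\downarrow t$, we get
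\[
 U(t,y)\le\E[U(t+h,y+\xi_h)]+C\,\E|\xi_h|^4 .
\]
Integration against $\rho$ gives $(\rho*U)(z_0)\le\E[(\rho*U)(z_0+(h,\xi_h))]+O(h^2)$. Apply It\^o's formula to $\rho*U$, divide by $h$ and let $h\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} G.~Barles and E.~R. Jakobsen. Error bounds for monotone approximation schemes for Hamilton-Jacobi-Bellman equations. \emph{SIAM J. Numer. Anal.} 43 (2005), 540--558.

\bibitem{BS} E.~Bayraktar and M.~S\^irbu. Stochastic Perron's method for Hamilton-Jacobi-Bellman equations. \emph{SIAM J. Control Optim.} 51 (2013), 4274--4294. arXiv:1212.2170.

\bibitem{Cl} J.~Claisse. Optimal control of branching diffusion processes: a finite horizon problem. \emph{Ann. Appl. Probab.} 28 (2018), 1--34. Statements and numbering refer to the preprint arXiv:1511.06809.

\bibitem{CIL} M.~G. Crandall, H.~Ishii and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

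\bibitem{FS} W.~H. Fleming and H.~M. Soner. \emph{Controlled Markov Processes and Viscosity Solutions}, 2nd ed. Springer, 2006.

\bibitem{FV} W.~H. Fleming and D.~Vermes. Convex duality approach to the optimal control of diffusions. \emph{SIAM J. Control Optim.} 27 (1989), 1136--1155.

\bibitem{INW} N.~Ikeda, M.~Nagasawa and S.~Watanabe. Branching Markov processes I--III. \emph{J. Math. Kyoto Univ.} 8 (1968) and 9 (1969).

\bibitem{Is87} H.~Ishii. Perron's method for Hamilton-Jacobi equations. \emph{Duke Math. J.} 55 (1987), 369--384.

\bibitem{Is95} H.~Ishii. On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions. \emph{Funkcial. Ekvac.} 38 (1995), 101--120.

\bibitem{KO1} I.~Kharroubi and A.~Ocello. A stochastic target problem for branching diffusions. arXiv:2206.13267.

\bibitem{KO2} I.~Kharroubi and A.~Ocello. Optimal stopping of branching diffusion processes. arXiv:2401.12811.

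\bibitem{KS} N.~N. Krasovskii and A.~I. Subbotin. \emph{Game-Theoretical Control Problems}. Springer, 1988.

\bibitem{Kr87} N.~V. Krylov. \emph{Nonlinear Elliptic and Parabolic Equations of the Second Order}. Reidel, 1987.

\bibitem{Kr00} N.~V. Krylov. On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients. \emph{Probab. Theory Related Fields} 117 (2000), 1--16.

\bibitem{Ni} M.~Nisio. Stochastic control related to branching diffusion processes. \emph{J. Math. Kyoto Univ.} 25 (1985), 549--575.

\bibitem{Oc} A.~Ocello. Controlled interacting branching diffusion processes: a viscosity approach. arXiv:2601.11294.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.

\bibitem{Si} M.~S\^irbu. Asymptotic Perron's method and simple Markov strategies in stochastic games and control. \emph{SIAM J. Control Optim.} 53 (2015), 1713--1733. arXiv:1402.7030.

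\bibitem{Sk} A.~V. Skorohod. Branching diffusion processes. \emph{Theory Probab. Appl.} 9 (1964), 445--449.

\bibitem{Sw} A.~\'Swi\k{e}ch. Another approach to the existence of value functions of stochastic differential games. \emph{J. Math. Anal. Appl.} 204 (1996), 884--897.

\bibitem{Us} A.~S. \"Ust\"unel. Construction of branching diffusion processes and their optimal stochastic control. \emph{Appl. Math. Optim.} 7 (1981), 11--33.

\end{thebibliography}

\end{document}
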